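\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ssym}{\mathcal{S}_{\mathrm{sym}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}

\title{A Short Proof of the Dichotomy for\\ Symmetric Holant Problems}
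\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Guo, and Williams classified the Holant problems defined by sets of complex-valued symmetric signatures on Boolean variables: five explicit families are tractable, and every other set is \#P-hard.
We give a short proof of this theorem.
The only complexity results we assume are the Boolean \#CSP dichotomy and the hardness of the permanent.
The original proof relies on dichotomies for ternary signatures, for spin systems on regular graphs, and for $\CSP^d$, as well as on the hardness of counting Eulerian orientations.
We use none of these.
We enlarge a set that is not \#P-hard to a maximal one, which is closed under tensor roots and matrix inverses.
Its non-degenerate symmetric members of least arity above two have one of two forms.
One form leads to the affine and product families, and the other to the two vanishing families.
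\end{abstract}

\noindent\textbf{Key words.} Counting complexity, Holant problems, dichotomy theorem, interpolation

\noindent\textbf{AMS subject classifications.} 68Q17, 68Q25

\section{Introduction}\label{sec:intro}

Graph homomorphisms, counting constraint satisfaction problems (\#CSP), and Holant problems are successively wider languages for writing a counting problem as a sum of products.
The last of these was formulated by Cai, Lu, and Xia~\cite{CLX09}, following Valiant's holographic algorithms~\cite{Val08}.
Fix a set $\cF$ of complex-valued functions of Boolean variables, called signatures.
An instance of $\Holant(\cF)$, or \emph{grid}, is a graph $\Omega$ with a signature $f_v\in\cF$ at each vertex $v$, whose inputs are the edges $E(v)$ at $v$.
The task is to compute
\[
 \Holant_\Omega=\sum_{x\colon E(\Omega)\to\{0,1\}}\ \prod_v f_v\bigl(x|_{E(v)}\bigr).
\]
A symmetric signature is written $[f_0,\dots,f_n]$, where $f_k$ is its value at Hamming weight $k$.

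Cai, Guo, and Williams~\cite{CGW16} determined the complexity of $\Holant(\cF)$ for every set $\cF$ of symmetric signatures; see also the book~\cite{CC17}.
Their proof starts from four earlier theorems.
These are the dichotomies for a ternary signature~\cite{CHL12}, for spin systems on regular graphs~\cite{CK12}, and for $\CSP^d$~\cite{HL16}, and the hardness of counting Eulerian orientations of $4$-regular graphs~\cite{HL16}.
It then characterizes the vanishing signatures, settles arity~$4$ by interpolation and approximation, finds normal forms for the transformable signatures, and classifies single signatures before turning to sets.

We prove the same theorem from the Boolean \#CSP dichotomy~\cite{CLX14} and the hardness of the permanent~\cite{Val79}.
Everything else is proved here.
We need no normal forms under the orthogonal group, no approximation, and no separate dichotomy for a single signature.
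The characterization of all vanishing sets in~\cite{CGW16} is not part of the dichotomy statement, and we neither use nor reprove it.

The signature $[3,0,1,0,3]$, which counts Eulerian orientations, shows how the argument goes.
View a signature of arity~$4$ as an operator on two wires.
The three ways to pair up four legs give the identity $I$, the swap $X$, and an operator $J$ of rank one.
Extrapolating the powers of $[3,0,1,0,3]$ to the exponent $0$ gives $I+X$, up to a scalar.
Permuting legs and interpolating once more gives $I+J$ and $2I-X$.
In a suitable basis,
\[
 (I+J)(2I-X)=\diag(1,3,3,1).
\]
This is an Ising interaction, so the problem is \#P-hard.

The larger saving comes from working inside a \emph{maximal} set that is not \#P-hard.
Such a set contains $u$ whenever it contains $u^{\otimes m}$, and $M^{-1}$ whenever it contains an invertible $M$.
Roots reduce the induction on arity to one paragraph.
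Inverses make the weighted equalities in the set into a group, and this group takes the place of the dichotomies for spin systems and $\CSP^d$.

More general dichotomies appeared in 2026.
Liu, Meng, and Wang~\cite{LMW26} remove the symmetry assumption, building on several earlier Holant classifications.
Zhou~\cite{Zho26} and Liu~\cite{Liu26} treat all finite domains using geometric invariant theory.
Their criteria quantify over gadgets, and the five explicit families would still have to be extracted from them.
As far as we know, these results do not give a shorter route to the symmetric theorem.

Several of our tools have earlier sources.
The root lemma is due to Lin and Wang~\cite{LW18}.
Inverses of gadgets are the anti-gadgets of Cai, Kowalczyk, and Williams~\cite{CKW12}, and much more general forms of our interpolation lemma appear in~\cite{Liu26,Zho26}.
The idea of interpolating $I+X$ is from~\cite{CGW16}, as is the treatment of vanishing signatures in an isotropic basis, including the algorithms.
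Spin systems are encoded by diagonal operators on closed wires in~\cite{Liu26}.
Our pinning lemma adapts that of Dyer, Goldberg, and Jerrum~\cite{DGJ09}, and Section~\ref{sec:ghz} in effect reproves what is needed from~\cite{CK12,HL16}.
A divisibility argument for charges, related to ours, is used in~\cite{LMW26}.
The names GHZ and W come from quantum information~\cite{DVC00}; Backens~\cite{Bac21} applies this distinction, along with triangle gadgets, to Holant problems.
The word ``spider'' is from~\cite{CD11}.

\section{Preliminaries}

\subsection{Problems and Definitions}

As in~\cite{CGW16}, all complex numbers are algebraic, graphs may have loops and parallel edges, and reductions are polynomial-time Turing reductions.
A signature set is \emph{hard} if $\Holant(\cG)$ is \#P-hard for some finite subset $\cG$.
It is \emph{tractable} if $\Holant(\cG)$ is computable in polynomial time for every finite subset $\cG$.

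Let $V=\overline{\mathbb{Q}}^{\,2}$, with the bilinear form $\ip{u}{v}=u_0v_0+u_1v_1$.
A signature of arity $n\ge1$ is a tensor in $V^{\otimes n}$, and its $n$ positions are its \emph{legs}.
An edge of a grid contracts two legs by this form.
We write $\ip{f}{g}$ for the result of \emph{attaching} $g$ to $f$, that is, of joining all legs of $g$ to the last legs of $f$.
Attaching the binary equality $(=_2)$ makes a \emph{loop}.

A signature is \emph{degenerate} if it is a tensor product of unary signatures.
The symmetric degenerate signatures are the powers $u^{\otimes n}$, where $u=0$ is allowed.

\subsection{Holographic Transformations}

We treat a holographic transformation as a choice of coordinates.
A basis $(e_0,e_1)$ of $V$ has a dual basis $(e_0^*,e_1^*)$ in $V$, defined by $\ip{e_a}{e_b^*}=\delta_{ab}$.
The \emph{table} of a signature is its array of coefficients in the basis, viewed as a function on $\{0,1\}^n$.
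Its \emph{dual table} is the array in the dual basis.
Joining a leg written in the basis to a leg written in the dual basis identifies the two bits and sums over them.

Once a basis is chosen, $[h_0,\dots,h_n]$ denotes the symmetric signature with this table, and $[h_0,\dots,h_n]^*$ the one with this dual table.
For $h=[h_0,\dots,h_n]$ and $g=[g_0,\dots,g_m]^*$, the table of $\ip{h}{g}$ has entries
\begin{equation}\label{eq:attach}
 \ip{h}{g}_k=\sum_{j=0}^m\binom{m}{j}g_j\,h_{k+j}\qquad(0\le k\le n-m).
\end{equation}
Thus attaching $e_0^*$ deletes the last entry, and attaching $e_1^*$ deletes the first.
With both we obtain every \emph{window} $[h_j,\dots,h_k]$ of $h$, where $j<k$.

The \emph{Gram matrix} of the basis is $B=(\ip{e_a}{e_b})_{a,b}$.
Since $(=_2)=e_0\otimes e_0^*+e_1\otimes e_1^*$, the table of $=_2$ is $B^{-1}$ and its dual table is $B$.

\subsection{\#CSP and Its Tractable Signatures}

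An instance of $\CSP(\cD)$ applies functions from $\cD$ to tuples of Boolean variables.
It asks for the sum, over all assignments, of the product of their values.

\begin{definition}
The class $\sA$ of \emph{affine} functions consists of the functions $\lambda\,\chi_L(x)\,i^{\ell_1(x)+\dots+\ell_m(x)}$.
Here $\lambda$ is a scalar, $\chi_L$ is the indicator of an affine subspace of $\mathbb{F}_2^n$, and the $\ell_j$ are affine forms over $\mathbb{F}_2$ whose values are read as the integers $0$ and $1$.
The class $\sP$ of \emph{product-type} functions consists of the products of unary functions, binary equalities, and binary disequalities.
\end{definition}

The support of a nonzero function in $\sA\cup\sP$ is an affine subspace.
The function $[1,3,1]$ is not in $\sA$, since its nonzero values differ in modulus.
It is not in $\sP$ either, since it has full support and rank two.

\begin{definition}
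Let $\sC\in\{\sA,\sP\}$.
A set $\cF$ is \emph{$\sC$-transformable} if, in some basis, the Gram matrix and the tables of all members of $\cF$ belong to $\sC$.
\end{definition}

If $T$ has columns $e_0,e_1$, this is the usual condition that $(=_2)T^{\otimes2}\in\sC$ and $\cF\subseteq T\sC$.
For finite $\cF$, the admissible $T$ form a constructible set defined over $\overline{\mathbb{Q}}$, so nothing is lost by taking $T$ algebraic.

\subsection{Two Known Theorems}

\begin{theorem}[Cai, Lu, and Xia~\cite{CLX14}]\label{thm:csp}
Let $\cD$ be a finite set of complex-valued functions of Boolean variables.
If $\cD\subseteq\sA$ or $\cD\subseteq\sP$, then $\CSP(\cD)$ is computable in polynomial time.
Otherwise it is \#P-hard.
\end{theorem}

\begin{theorem}[Valiant~\cite{Val79}]\label{thm:perm}
Counting perfect matchings in bipartite graphs is \#P-hard.
\end{theorem}

\section{Vanishing Signatures}

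The dichotomy involves two more classes from~\cite{CGW16}.

\begin{definition}
Let $\sigma\in\{+,-\}$, and let $f=[f_0,\dots,f_n]$ in the standard basis.
We put $f$ in $\sR_2^\sigma$ if $f_{k+2}=2\sigma i f_{k+1}+f_k$ for $0\le k\le n-2$.
We put $f$ in $\sV^\sigma$ if $f=0$ or $f$ is a multiple of $\sum_{\pi\in S_n}u_{\pi(1)}\otimes\dots\otimes u_{\pi(n)}$, where more than half of the unary signatures $u_j$ equal $(1,\sigma i)$.
\end{definition}

Both classes are easy to recognize in the \emph{$\sigma$-basis}
\[
 e_0=\tfrac{1}{\sqrt2}(1,\sigma i),\qquad e_1=\tfrac{1}{\sqrt2}(1,-\sigma i).
\]
The vectors $u$ with $\ip{u}{u}=0$ are the multiples of $e_0$ and of $e_1$.
We have $e_0^*=e_1$ and $e_1^*=e_0$, so the two ends of an edge carry opposite bits.
By~\eqref{eq:attach}, for $h=[h_0,\dots,h_n]$ in this basis,
\begin{equation}\label{eq:strip}
 \ip{h}{e_0}=[h_1,\dots,h_n],\qquad
 \ip{h}{{=_2}}=2[h_1,\dots,h_{n-1}],\qquad
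 \ip{h}{[s,1]}_k=h_k+s\,h_{k+1}.
\end{equation}
Let $\rd(h)$ be the largest $k$ with $h_k\ne0$ in the $\sigma$-basis, and let $\rd(0)=-1$.
This is the recurrence degree of~\cite{CGW16}; the sign $\sigma$ will be clear from context.
A nonzero degenerate $h$ of arity $n$ has $\rd(h)\in\{0,n\}$.

\begin{lemma}\label{lem:rd}
Let $h$ be symmetric of arity $n$.
Then $h\in\sR_2^\sigma$ iff $\rd(h)\le1$, and $h\in\sV^\sigma$ iff $2\rd(h)<n$.
\end{lemma}

\begin{proof}
The first claim is trivial for $n=1$.
For $n\ge2$, the recurrence says that $\ip{h}{e_0\otimes e_0}=0$, which means $h_2=\dots=h_n=0$ in the $\sigma$-basis.
For the second claim, identify $h$ with the binary form $\sum_k\binom nk h_k\,e_0^{n-k}e_1^k$.
Symmetrized tensor products become products of linear forms, and every binary form is such a product.
So a nonzero $h$ is in $\sV^\sigma$ iff the multiplicity $n-\rd(h)$ of the factor $e_0$ exceeds $n/2$.
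\end{proof}

\section{Main Result, Tractability Proof, and Outline of Hardness Proof}

\begin{theorem}[Cai, Guo, and Williams~\cite{CGW16}]\label{thm:main}
A set $\cF$ of complex-valued symmetric signatures on Boolean variables is tractable if it meets one of the conditions below, and is hard otherwise.
\begin{enumerate}
 \item Every non-degenerate member of $\cF$ has arity at most $2$.
 \item $\cF$ is $\sA$-transformable.
 \item $\cF$ is $\sP$-transformable.
 \item For some $\sigma$, every member of $\cF$ is in $\sV^\sigma$ or is a binary signature in $\sR_2^\sigma$.
 \item For some $\sigma$, every non-degenerate member of $\cF$ is in $\sR_2^\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Tractability Proof for Theorem~\ref{thm:main}}

In case~1, split each degenerate signature into unary ones.
The grid becomes a union of paths and cycles, which we evaluate by multiplying $2$-by-$2$ matrices.

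In cases~2 and~3, expand in the given basis.
The Holant is a sum, over one bit per leg, of the product of the vertex tables and one Gram entry per edge.
Theorem~\ref{thm:csp} evaluates this sum.

In case~4, expand in the $\sigma$-basis.
In a nonzero term, the edges force exactly half of all legs to carry a $1$.
By Lemma~\ref{lem:rd}, each vertex has a $1$ on at most half of its legs, and on fewer than half if its signature is in $\sV^\sigma$.
So the Holant is $0$ if such a vertex occurs.
Otherwise all vertices are binary, and we are in case~1.

In case~5, split the degenerate signatures and repeatedly absorb a unary vertex into its neighbor.
By~\eqref{eq:attach}, this preserves the condition $\rd\le1$.
Each entry computed is a value of a part of the input grid, so it has polynomial size.
We are left with a scalar and a grid whose signatures have arity at least $2$ and $\rd\le1$.
The algorithm for case~4 finishes the computation.

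\subsection{Outline of Hardness Proof for Theorem~\ref{thm:main}}

\begin{definition}
Let $f$ be symmetric of arity $n\ge3$.
It has \emph{type GHZ} if $f=e_0^{\otimes n}+e_1^{\otimes n}$ for some basis.
It has \emph{type W along $u$} if $f=[a,b,0,\dots,0]$ with $b\ne0$ in some basis with $e_0=u$.
\end{definition}

Both types are non-degenerate.
The shape $[a,b,0,\dots,0]$ says that $\ip{f}{e_1^*\otimes e_1^*}=0$, and the line of $e_1^*$ is determined by the line of $e_0$.
So a signature of type W along $u$ has this shape, with $b\ne0$, in every basis whose first vector is a multiple of $u$.

Section~\ref{sec:max} embeds a set that is not hard in a maximal such set $\cS$.
Section~\ref{sec:four} shows that, outside case~1, $\cS$ has a member of type GHZ or W.
If only type W occurs, Section~\ref{sec:w} gives case~4 or~5.
If type GHZ occurs, Section~\ref{sec:ghz} gives case~2 or~3.
These last three sections are independent, except that Section~\ref{sec:w} uses Lemmas~\ref{lem:ann} and~\ref{lem:four}.

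\section{Maximal Signature Sets}\label{sec:max}

Hardness is witnessed by a finite subset, so the union of a chain of sets that are not hard is not hard.
Hence every set that is not hard lies in a maximal one.
Through Section~\ref{sec:ghz}, $\cS$ is a set of signatures, not necessarily symmetric, that is maximal subject to not being hard.
We write $\Ssym$ for the set of its symmetric members.

Suppose that for each finite $\cG\subseteq\cS$, the problem $\Holant(\cG\cup\{g\})$ reduces to the Holant problem of some finite subset of $\cS$.
Then $\cS\cup\{g\}$ is not hard, so $g\in\cS$.
In particular, $\cS$ contains $=_2$ and is closed under scalar multiples.
It is also closed under \emph{gadgets}, that is, under taking tensor products, permuting legs, and joining legs.
We need two more closure properties.

\begin{lemma}[Lin and Wang~\cite{LW18}]\label{lem:root}
If $u\in V$ and $u^{\otimes m}\in\cS$ for some $m\ge1$, then $u\in\cS$.
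\end{lemma}

\begin{proof}
Fix a finite $\cG\subseteq\cS$.
The \emph{residue} of a grid over $\cG\cup\{u\}$ is its number of copies of $u$ modulo $m$.
A grid of residue $0$ becomes a grid over $\cG\cup\{u^{\otimes m}\}$ when these copies are grouped.
For each residue $r$ that is attained by a grid of nonzero value, build one such grid $\Omega_r$ into the reduction.
This is a finite amount of data, independent of the input.

Given $\Omega$ of residue $r$, output $0$ if there is no $\Omega_r$.
Otherwise the disjoint union of $\Omega$ and $m-1$ copies of $\Omega_r$ has residue $0$.
Query its value and divide by $(\Holant_{\Omega_r})^{m-1}$.
\end{proof}

We identify a signature $M$ of arity $2k$ with the operator $g\mapsto\ip{M}{g}$ on $V^{\otimes k}$.
Every operator arises in this way, and composition is a gadget.

\begin{lemma}\label{lem:power}
Let $M\in\cS$ be an operator with $V^{\otimes k}=\operatorname{im}M\oplus\ker M$.
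For $s\in\mathbb{Z}$, let $M^s$ be the $s$th power of $M$ on $\operatorname{im}M$ and zero on $\ker M$.
Then $M^s\in\cS$ for every $s\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Put $D=2^k$.
By the Jordan form, each entry of $M^s$ equals $\sum_\lambda p_\lambda(s)\lambda^s$ for all $s\in\mathbb{Z}$.
Here $\lambda$ runs over the nonzero eigenvalues of $M$, and the $p_\lambda$ are polynomials of degree less than $D$.

Take a grid with $N\ge1$ marked vertices, whose other vertices carry signatures from a fixed finite subset of $\cS$.
Let $z(s)$ be its value when all marked vertices carry $M^s$.
Then $z(s)=\sum_\mu q_\mu(s)\mu^s$ with $\deg q_\mu<ND$, where $\mu$ runs over the products of $N$ nonzero eigenvalues.
There are at most $(N+1)^D$ such products.
So $z$ satisfies the linear recurrence with characteristic polynomial $\prod_\mu(y-\mu)^{ND}$.
This polynomial has a nonzero constant term, and its degree $L$ is polynomial in $N$.

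Chains of copies of $M$ give $z(1),\dots,z(L)$.
Running the recurrence backward then gives $z(s)$ for any fixed $s\le0$.
All numbers involved have polynomial size and lie in a fixed number field.
\end{proof}

\begin{corollary}\label{cor:inverse}
If a binary signature in $\cS$ has an invertible matrix $G$ as its table in some basis, then the signature with dual table $G^{-1}$ is in $\cS$.
\end{corollary}

\begin{proof}
The first signature maps $e_b^*$ to $\sum_aG_{ab}e_a$, and the second is the inverse operator.
\end{proof}

\section{Signatures of Arity 4 and of Least Arity}\label{sec:four}

An \emph{annihilator} of a symmetric signature $f$ is a nonzero symmetric binary signature $g$, not necessarily in $\cS$, with $\ip{f}{g}=0$.
The next lemma is a case of Sylvester's classical description of binary forms.

\begin{lemma}\label{lem:ann}
Let $f$ be symmetric and non-degenerate of arity $n\ge3$.
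If $f$ has an annihilator, then $f$ has type GHZ or W.
An annihilator always exists when $n=3$.
\end{lemma}

\begin{proof}
Binary quadratic forms split, so an annihilator can be written $v\otimes w+w\otimes v$ with $v,w\ne0$.
If $v$ and $w$ are independent, take them as the dual basis.
Then~\eqref{eq:attach} gives $f=[a,0,\dots,0,b]$.
Non-degeneracy gives $ab\ne0$, and we rescale the basis to make $a=b=1$.
If $v$ and $w$ are dependent, take $e_1^*=v$.
Then $f=[a,b,0,\dots,0]$, and non-degeneracy gives $b\ne0$.

When $n=3$, the map $g\mapsto\ip{f}{g}$ sends the $3$-dimensional space of symmetric binary signatures to $V$, so it has a nonzero kernel.
\end{proof}

\begin{lemma}\label{lem:four}
Every $f\in\Ssym$ of arity $4$ has an annihilator.
\end{lemma}

\begin{proof}
Write $\omega$ for $=_2$.
On $V\otimes V$, let $I$ be the identity, let $X(v\otimes w)=w\otimes v$, and let $Jg=\ip{\omega}{g}\,\omega$.
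As signatures, these are the three ways to place $\omega\otimes\omega$ on four legs.
Permutations of the legs therefore induce all permutations of $I,X,J$.
Also $J^2=2J$ and $JX=J$.

Suppose $f$ has no annihilator.
As an operator, $f$ is then bijective on the symmetric tensors and zero on the antisymmetric ones.
By Lemma~\ref{lem:power}, its zeroth power $\frac12(I+X)$ is in $\cS$.
Hence $I+J\in\cS$.

The value of a grid with $N$ vertices carrying $I+tJ$ is a polynomial in $t$ of degree at most $N$.
Since $(I+J)^s=I+\frac{3^s-1}{2}J$, chains of lengths $1,\dots,N+1$ determine this polynomial.
Evaluating it at $t=-\frac12$ shows that $2I-J\in\cS$, and hence $2I-X\in\cS$.
So $\cS$ contains
\[
 K=(I+J)(2I-X)=2I+J-X.
\]
In a $\sigma$-basis, $\omega=e_0\otimes e_1+e_1\otimes e_0$.
Thus $J-X$ multiplies $e_a\otimes e_b$ by $-1$ if $a=b$, and by $1$ if $a\ne b$.
That is, $K=\diag(1,3,3,1)$.

Take an instance of $\CSP(\{[1,3,1]\})$ on $m$ variables.
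Drop the constraints on a repeated variable, which have value $1$.
For each remaining constraint, apply $K$ to the corresponding two factors of $V^{\otimes m}$.
The value of the instance is the trace of the product of these diagonal operators, and this trace is the value of a grid over $\{K,=_2\}$.
By Theorem~\ref{thm:csp}, $\cS$ is hard, a contradiction.
\end{proof}

\begin{theorem}\label{thm:least}
If $\Ssym$ has a non-degenerate member of arity at least $3$, then it has a member of type GHZ or W.
\end{theorem}

\begin{proof}
Choose such a member $f$ of least arity $n\ge3$.
By Lemma~\ref{lem:ann}, it suffices to find an annihilator, and by Lemmas~\ref{lem:ann} and~\ref{lem:four} we may assume $n\ge5$.
By minimality, $\ip{f}{{=_2}}=w^{\otimes(n-2)}$ for some $w$.
If $w=0$, then $=_2$ is an annihilator.
Otherwise $w\in\cS$ by Lemma~\ref{lem:root}, and minimality gives $\ip{f}{w}=u^{\otimes(n-1)}$ for some $u$.
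Choose $v\ne0$ with $\ip{u}{v}=0$.
Then $v\otimes w+w\otimes v$ is an annihilator.
\end{proof}

\section{Vanishing Signatures Revisited}\label{sec:w}

Throughout this section, we assume that $\cS$ has a member of type W and no member of type GHZ.

\begin{lemma}\label{lem:binary}
Let $f\in\cS$ have type W along $u$.
Then $\ip{g}{u\otimes u}=0$ for every non-degenerate binary $g\in\Ssym$.
\end{lemma}

\begin{proof}
Suppose not.
Then the non-degenerate symmetric form $(v,w)\mapsto\ip{g}{v\otimes w}$ has an orthonormal basis in which $e_0$ is a multiple of $u$.
In this basis $g=[1,0,1]^*$ and, up to a scalar, $f=[a,1,0,\dots,0]$.
Attaching $g$ to $f$ removes two trailing zeros, so we may assume that $f$ has arity $3$ or $4$.

If the arity is $4$, then $\ip{f}{g}=[a,1,0]\in\cS$, so $[0,1,-a]^*\in\cS$ by Corollary~\ref{cor:inverse}.
Attaching this to $f$ gives $[2,0,0]$, so $e_0\in\cS$ by Lemma~\ref{lem:root}.
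Then $e_0^*=\ip{g}{e_0}\in\cS$, and we can delete the last entry of $f$.
In either case, $[a,1,0,0]\in\cS$.

Join three copies of $[a,1,0,0]$ in a triangle, with $g$ on each side.
The gadget sums over the matchings of those corners whose external bit is $0$, with weight $a$ for each unmatched one.
Its signature is
\[
 [a^3+3a,\ a^2+1,\ a,\ 1]=\tfrac12[a+1,1]^{\otimes3}+\tfrac12[a-1,1]^{\otimes3}.
\]
This has type GHZ, a contradiction.
\end{proof}

Taking $g$ to be $=_2$ shows that $\ip{u}{u}=0$ whenever a member of $\cS$ has type W along $u$.
Fix one such member $f$, and choose $\sigma$ so that $f$ has type W along the first vector $e_0$ of the $\sigma$-basis.
We use this basis for the rest of the section, and scale $f$ to $[a,1,0,\dots,0]$.
A loop on $f$ gives $[2,0,\dots,0]$, so $e_0\in\cS$ by Lemma~\ref{lem:root}.
By~\eqref{eq:strip}, we can delete the first entry of a member of $\Ssym$, or both of its end entries, without leaving $\Ssym$.

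\begin{lemma}\label{lem:opposite}
Every $h\in\cS$ of type W has $\rd(h)=1$.
\end{lemma}

\begin{proof}
Otherwise $h$ has type W along $e_1$, and we scale it to $[0,\dots,0,1,b]$.
A loop and Lemma~\ref{lem:root} give $e_1\in\cS$, so $\cS$ contains all windows of $f$ and $h$.
Lemma~\ref{lem:binary}, applied to $h$ and the window $[a,1,0]$, gives $a=0$.
Applied to $f$ and the window $[0,1,b]$, it gives $b=0$.

Let $W_k=[0,1,0,\dots,0]$ and $W_k^*=[0,1,0,\dots,0]^*$, both of arity $k$.
For $k\le3$, these are windows of $f$ and $h$, respectively.
Exactly one end of an edge carries a $1$, so joining $W_k$ and $W_3$ by an edge gives $W_{k+1}$.
Likewise, $W_k^*$ and $W_3^*$ give $W_{k+1}^*$.
Thus $W_k$ and $W_k^*$ have gadgets of size $O(k)$ over a fixed finite subset of $\cS$.

Given a bipartite graph without isolated vertices, put $W_{\deg v}$ at each left vertex $v$ and $W^*_{\deg v}$ at each right vertex $v$.
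The Holant is the number of perfect matchings.
By Theorem~\ref{thm:perm}, $\cS$ is hard, a contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
If $h\in\Ssym$ is non-degenerate of arity $n$ and $t=\rd(h)\ge2$, then $2t<n$.
\end{lemma}

\begin{proof}
Suppose $n\le2t$, and scale $h$ so that $h_t=1$.
There are three cases.
\begin{enumerate}
 \item Suppose $n\ge t+2$.
 Delete both end entries $n-t-2$ times, and then the first entry $2t-n$ times.
 This leaves $[h_{t-2},h_{t-1},1,0,0]\in\cS$.
 If attaching $[g_0,g_1,g_2]^*$ to it gives zero, then the entries $k=2,1,0$ of~\eqref{eq:attach} show in turn that $g_0,g_1,g_2$ vanish.
 This contradicts Lemma~\ref{lem:four}.

 \item Suppose $n=t+1$.
 Deleting initial entries leaves $[h_{t-2},h_{t-1},1,0]\in\cS$.
 This ternary signature has $\rd=2$, so it is non-degenerate.
 By Lemma~\ref{lem:ann} it has type W, contrary to Lemma~\ref{lem:opposite}.

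 \item Suppose $n=t$.
 Let $w=[h_{n-1},1]$ and $k=\rd(h-w^{\otimes n})$.
 The difference $h-w^{\otimes n}$ is nonzero and its last two entries vanish, so $0\le k\le n-2$.
 Deleting the first $k$ entries of $h$ leaves $w^{\otimes m}+c\,e_0^{\otimes m}\in\cS$, where $m=n-k\ge2$ and $c\ne0$.
 The vectors $w$ and $e_0$ are independent.
 If $m\ge3$, this signature has type GHZ, which is excluded.
 If $m=2$, it is a non-degenerate binary signature $g$ with $\ip{g}{e_0\otimes e_0}=1$, contrary to Lemma~\ref{lem:binary}.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:w}
If $\cS$ has a member of type W and none of type GHZ, then $\Ssym$ satisfies condition~4 or~5 of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
If every non-degenerate member of $\Ssym$ has $\rd\le1$, then condition~5 holds by Lemma~\ref{lem:rd}.
Otherwise Lemma~\ref{lem:half} gives an $h\in\Ssym$ of arity $n$ with $2\le t=\rd(h)<n/2$.

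We claim that $\cS$ contains no unary signature $[s,1]$.
By~\eqref{eq:strip}, attaching $n-2t$ copies of it to $h$ would give a signature of arity $2t$ with $\rd=t$.
Such a signature is non-degenerate, which contradicts Lemma~\ref{lem:half}.

By the claim and Lemma~\ref{lem:root}, each degenerate member of $\Ssym$ is a multiple of a power of $e_0$, and so lies in $\sV^\sigma$.
A non-degenerate member with $\rd\ge2$ lies in $\sV^\sigma$ by Lemma~\ref{lem:half}.
A non-degenerate member with $\rd\le1$ lies in $\sV^\sigma$ if its arity is at least $3$, and is otherwise a binary signature in $\sR_2^\sigma$.
This is condition~4.
\end{proof}

\section{$\sA$- and $\sP$-transformable Signatures}\label{sec:ghz}

Throughout this section, we assume that $\cS$ contains $f=e_0^{\otimes n}+e_1^{\otimes n}$ for some basis and some $n\ge3$.

\subsection{The Group of Weighted Equalities}

For $j+k\ge1$ and $\gamma\ne0$, define the \emph{spider}
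\[
 E_{j,k}(\gamma)=e_0^{\otimes j}\otimes(e_0^*)^{\otimes k}+\gamma\,e_1^{\otimes j}\otimes(e_1^*)^{\otimes k}.
\]
It has $j$ primal legs, $k$ dual legs, \emph{charge} $j-k$, and \emph{weight} $\gamma$.
For example, $f=E_{n,0}(1)$.
Consider a connected gadget of spiders, with at least one free leg, in which every edge joins a primal leg to a dual leg.
Its signature is again a spider: the charges add and the weights multiply.

\begin{lemma}\label{lem:dual}
$E_{0,n}(\beta)\in\cS$ for some $\beta\ne0$.
\end{lemma}

\begin{proof}
Let $\left[\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right]$ be the Gram matrix.
If $q=0$ or $p=r=0$, then the basis and its dual agree up to order and scaling, and a multiple of $f$ has the required form.
So assume $q\ne0$ and, by symmetry, $p\ne0$.

It suffices to find a spider $E_{2,0}(\gamma)$ in $\cS$.
Indeed, Corollary~\ref{cor:inverse} then gives $E_{0,2}(1/\gamma)\in\cS$, and we join one copy of this to each leg of $f$.
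In turn, it suffices to find a unary $w\in\cS$ that is orthogonal to neither $e_0$ nor $e_1$, since we can attach $n-2$ copies of $w$ to $f$.

Put $\ell=\lfloor(n-1)/2\rfloor\ge1$ loops on $f$.
This gives $g=p^\ell e_0^{\otimes m}+r^\ell e_1^{\otimes m}\in\cS$ with $m\in\{1,2\}$.
\begin{enumerate}
 \item If $r=0$, then $e_0\in\cS$ by Lemma~\ref{lem:root}, and we take $w=e_0$.
 \item If $r\ne0$ and $m=2$, then $g$ is a nonzero multiple of some $E_{2,0}(\gamma)$.
 \item If $r\ne0$ and $m=1$, take $w=g$ unless $g$ is orthogonal to one basis vector.
 In that event, attaching $n-1$ copies of $g$ to $f$ gives a nonzero multiple of the other basis vector.
 This vector serves as $w$, because $pqr\ne0$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:group}
There is a subgroup $\Lambda$ of $\mathbb{Z}\times\overline{\mathbb{Q}}^{\times}$ such that $E_{j,k}(\gamma)\in\cS$ iff $(j-k,\gamma)\in\Lambda$.
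\end{lemma}

\begin{proof}
Joining $f$ to $E_{0,n}(\beta)$ by $n-1$ or $n-2$ edges gives $E_{1,1}(\beta)$ or $E_{2,2}(\beta)$.
As an operator, $E_{1,1}(\gamma)$ is $\diag(1,\gamma)$.
So $E_{1,1}(1/\beta)\in\cS$ by Lemma~\ref{lem:power}, and hence $E_{2,2}(1)\in\cS$.
Joining $E_{2,2}(1)$ by one edge turns $E_{j,k}(\gamma)$ into $E_{j+1,k+1}(\gamma)$, and a loop undoes this.
Thus membership of a spider in $\cS$ depends only on its charge and weight.

Let $\Lambda$ be the set of pairs $(\text{charge},\text{weight})$ that occur.
Joining spiders shows that $\Lambda$ is closed under the group operation.
Its elements of charge $0$ have inverses in $\Lambda$, by Lemma~\ref{lem:power}.
For any $(c,\gamma)\in\Lambda$, combine $n$ copies of it with $|c|$ copies of $(n,1)$ or of $(-n,\beta)$ to reach charge $0$.
This product is invertible in $\Lambda$, and hence so is $(c,\gamma)$.
\end{proof}

The charges in $\Lambda$ form a group $d\mathbb{Z}$ with $d\ge1$.
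Replacing $e_1$ by $te_1$ multiplies the weight of each spider of charge $c$ by $t^{-c}$.
It preserves $d$ and the conclusion of Lemma~\ref{lem:group}.
We may therefore rescale $e_1$ so that $(d,1)\in\Lambda$, and we call any such basis \emph{normalized}.

In a normalized basis, $\cS$ contains $E_{0,d}(1)$ and $E_{1,d+1}(1)$.
One copy of the former and $k-1$ copies of the latter realize $E_{0,kd}(1)$, whose dual table is the equality on $kd$ bits.
So a polynomial-time reduction may use all of these equalities.

\begin{lemma}\label{lem:pin}
The set $\cS$ contains $e_0^*$ and $e_1^*$, and hence all windows of members of $\Ssym$.
\end{lemma}

\begin{proof}
Work in a normalized basis and fix a finite $\cG\subseteq\cS$.
Consider grids $\Omega$ with $k\ge1$ marked vertices of degree $d$, whose other vertices carry members of $\cG$.
Let $z_b(\Omega)$ be the value when all marked vertices carry $(e_b^*)^{\otimes d}$.
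Merging the marked vertices into a single $E_{0,kd}(1)$ lets us query $z_0(\Omega)+z_1(\Omega)$.

If $z_0=z_1$ on all such grids, we halve this sum.
Otherwise, build into the reduction a grid $\Omega'$ with $z_0(\Omega')\ne z_1(\Omega')$.
The same query on the disjoint union of $\Omega$ and $\Omega'$ gives
\[
 z_0(\Omega')\,z_0(\Omega)+z_1(\Omega')\,z_1(\Omega).
\]
The two linear equations determine $z_0(\Omega)$ and $z_1(\Omega)$.
Hence $(e_b^*)^{\otimes d}\in\cS$ for $b=0,1$, and Lemma~\ref{lem:root} applies.
\end{proof}

\subsection{Reduction from \#CSP}

\begin{lemma}\label{lem:products}
Fix a normalized basis.
Let $\cD$ be the set of pointwise products of the tables of $d$ members of $\cS$ of equal arity, with repetition allowed.
Then $\cD\subseteq\sA$ or $\cD\subseteq\sP$.
\end{lemma}

\begin{proof}
Otherwise Theorem~\ref{thm:csp} gives a set $\cD_0\subseteq\cD$ of at most two functions such that $\CSP(\cD_0)$ is \#P-hard.
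In an instance of this problem, replace each constraint by its $d$ factors.
A variable that occurred $k\ge1$ times now occurs $kd$ times, and we represent it by $E_{0,kd}(1)$.
Each unused variable contributes a factor $2$.
This reduces $\CSP(\cD_0)$ to the Holant problem of a finite subset of $\cS$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ghz}
If $\cS$ has a member of type GHZ, then $\Ssym$ is $\sA$- or $\sP$-transformable.
\end{theorem}

\begin{proof}
It suffices to find a basis and a class $\sC\in\{\sA,\sP\}$ that contains the tables of all members of $\Ssym$.
Indeed, one of these tables is $B^{-1}$, the table of $=_2$.
Up to a scalar, we recover the Gram matrix $B$ from $B^{-1}$ by negating both variables and multiplying by $(-1)^{x_1+x_2}$.
Both operations preserve $\sC$.

Start with a normalized basis.
If $d=1$, we are done by Lemma~\ref{lem:products}, so let $d\ge2$.
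The window between two successive nonzero entries of any $h\in\Ssym$ is a multiple of a spider $E_{m,0}(\gamma)$.
By Lemma~\ref{lem:pin}, it lies in $\cS$, so $d$ divides $m$.
Thus
\begin{equation}\label{eq:gap}
 h_jh_k\ne0\quad\Longrightarrow\quad j\equiv k\pmod d.
\end{equation}
In particular, each binary member of $\Ssym$ is $[a,0,b]$ or $[0,c,0]$.
If every member of arity at least $3$ has the form $[a,0,\dots,0,b]$, then all the tables are in $\sP$ and we are done.

Otherwise, some member of arity at least $3$ has a nonzero interior entry $c$.
By~\eqref{eq:gap}, it has a window $g=[0,c,0,c']$ or $g=[c',0,c,0]$.
By Lemma~\ref{lem:products}, the pointwise $d$th power of the table of $g$ is in $\sA\cup\sP$.
Its support is an affine subspace, and so cannot have exactly three points.
Hence $c'\ne0$, and~\eqref{eq:gap} gives $d=2$.
Rescale $e_1$ so that $c'=c$.
The new basis is still normalized, since $[c,0,c]$ is a window of $g$.
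Let $\cD$ be the set from Lemma~\ref{lem:products} for this basis.

Up to a scalar, the table of $g$ is now the indicator of a parity equation in three bits.
Chains of copies of $g$, joined through $E_{0,2}(1)$, give the indicator of a parity equation in any larger number of bits.
By attaching $e_0^*$ or $e_1^*$, we see that the indicator $\chi_{m,b}$ of $x_1\oplus\dots\oplus x_m=b$ is the table of a member of $\cS$ for every $m\ge1$ and $b\in\{0,1\}$.
By~\eqref{eq:gap}, the table of any $h\in\Ssym$ of arity $m$ equals its own product with one of $\chi_{m,0}$ and $\chi_{m,1}$.
So all these tables lie in $\cD$, which is contained in $\sA$ or in $\sP$.
\end{proof}

\section{The Main Dichotomy}

\begin{proof}[Proof of hardness for Theorem~\ref{thm:main}]
Let $\cF$ be a set of symmetric signatures that is not hard.
Extend it to a maximal set $\cS$ that is not hard, so that $\cF\subseteq\Ssym$.
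If $\cF$ fails condition~1, then Theorem~\ref{thm:least} gives a member of $\cS$ of type GHZ or W.
If type GHZ occurs, then $\Ssym$ satisfies condition~2 or~3 by Theorem~\ref{thm:ghz}.
If it does not, then $\Ssym$ satisfies condition~4 or~5 by Theorem~\ref{thm:w}.
Each of these conditions passes to subsets, and in particular to $\cF$.
\end{proof}

\end{document}
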